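\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relvol}{\operatorname{relvol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GCD}{\operatorname{GCD}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

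\title{Ehrhart quasi-polynomials of translates:\\ finite tests and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Vries and Yoshinaga characterized lattice zonotopes and centrally symmetric lattice polytopes by the Ehrhart quasi-polynomials of all their rational translates. We prove that the translates with a single denominator suffice, also for rational polytopes, and we bound this denominator optimally up to a constant factor. A single coincidence of constituents, other than the symmetric one, already forces a zonotope. We also determine all convex bodies whose real translates all have quasi-polynomial Ehrhart functions.
\end{abstract}

\section{Introduction}

For a bounded set $K\subset\R^d$ and $t\in\Z_{>0}$, put $L_K(t)=\#(tK\cap\Z^d)$. If $nP$ is a lattice polytope, then by Ehrhart's theorem there are polynomials $f_k$ $(k\in\Z/n\Z)$, the \emph{constituents}, with $L_P(t)=f_k(t)$ for $t\equiv k\bmod n$. Such a quasi-polynomial is \emph{symmetric} if $f_k=f_{-k}$ for all $k$. It has the \emph{$\GCD$-property} if $f_k$ depends only on $\GCD(k,n)$. Neither notion depends on the period $n$ \cite[\S1]{dvy}. A rational translate of a lattice polytope is called \emph{almost integral}.

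De Vries and Yoshinaga \cite[Theorems 4.2 and 5.5]{dvy} proved two theorems about a lattice polytope $P$. It is centrally symmetric if and only if $L_{c+P}$ is symmetric for every $c\in\Q^d$, and it is a zonotope if and only if $L_{c+P}$ has the $\GCD$-property for every $c\in\Q^d$. Higashitani, Murai and Yoshinaga \cite{hmy} extended the first theorem to rational $d$-polytopes. There the geometric condition becomes
\begin{equation}\tag{S}\label{S}
\text{$P$ is centrally symmetric about a point $p$, and $2(P-p)$ is a lattice polytope.}
\end{equation}
These criteria involve infinitely many translations, and no finite set of translations serves for all polytopes.

\begin{example}\label{ex:triangle}
Let $\Delta_N=\conv\{(0,-1),(0,1),(N,0)\}$ and $c\in\frac1N\Z^2$. Write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement. The triangle $t(c+\Delta_N)$ meets $2t+[tc_2\in\Z]$ horizontal lattice lines. The intersections are segments that start at abscissa $tc_1$ and have integer lengths adding up to $Nt^2$. Hence
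\[
L_{c+\Delta_N}(t)=Nt^2+[tc_1\in\Z]\,\bigl(2t+[tc_2\in\Z]\bigr).
\]
This has the $\GCD$-property, although $\Delta_N$ is not even centrally symmetric.
\end{example}

We ask three questions. Which denominators are needed for a given $P$? Are there patterns of coincidences other than the two above? What happens if $P$ is neither rational nor a polytope? The answers use the following notions.

\begin{definition}
Let $P\subset\R^d$ be a rational $d$-polytope. Let $\E$ contain one primitive integer vector for each edge direction of $P$, and let $\nu$ range over the primitive facet normals.
\begin{itemize}
\item[(1)] Put $m=\#\E$ and $\omega=\max_\nu\sum_{e\in\E}|\pair{\nu}{e}|$. A prime is \emph{good} if it divides none of the nonzero integers $\pair{\nu}{e}$.
\item[(2)] Let $nP$ be a lattice polytope. For $c\in\frac1n\Z^d$, let $f^c_k$ be the constituents of $L_{c+P}$ for the period $n$. A unit $u$ modulo $n$ is a \emph{multiplier} if $f^c_u(1)=f^c_1(1)$ for all $c\in\frac1n\Z^d$.
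\end{itemize}
\end{definition}

The data in (1) depend only on the normal fan. Condition (2) compares one value of two constituents for finitely many translates. For a lattice polytope it reads
\begin{equation}\label{eq:count}
\#((uc+P)\cap\Z^d)=\#((c+P)\cap\Z^d)\qquad\text{for all }c\in\tfrac1n\Z^d,
\end{equation}
by \cite[Corollary 3.4]{dvy}. We shall see that, for suitable $n$, only three sets of multipliers occur.
\begin{equation}\label{table}
\begin{array}{c|c}
\text{Shape of }P&\text{Multipliers modulo }n\\ \hline
\text{Does not satisfy (S)}&\{1\}\\
\text{Satisfies (S), not an almost integral zonotope}&\{1,-1\}\\
\text{Almost integral zonotope}&\text{all units}
\end{array}
\end{equation}
The main results are as follows.
\begin{itemize}
\item (Theorem \ref{thm:A}.) Let $DP$ be a lattice polytope and $n=Dq$. For any one $q>8\omega$, the translates by $\frac1n\Z^d$ suffice in both characterizations. The bound is optimal up to a constant factor. For $q>9\omega^2$, table \eqref{table} holds.
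\item (Theorem \ref{thm:B}.) For a lattice polytope, table \eqref{table} holds whenever $n$ is a good prime larger than $7m$. So a denominator logarithmic in the size of $P$ suffices, and this order is optimal too.
\item (Theorem \ref{thm:C}.) A convex body $K$ has only countably many functions $L_{c+K}$, $c\in\R^d$, if and only if it is a polytope whose faces satisfy a multi-tiling condition. In that case all these functions are quasi-polynomials with the $\GCD$-property. With rational facet normals, these bodies are exactly the translates of lattice zonotopes. In each dimension $d\geq4$ there are also non-zonotopes.
\end{itemize}
Letting $q$ vary in Theorem \ref{thm:A} gives the criteria by all rational translations, including the rational case raised in \cite[Problem 6.7]{dvy}. Among related work, Freyer and Hofst\"atter \cite{fh} show that the lattice point counts of all real translates determine a convex body up to integer translation. Individual irrational polytopes with quasi-polynomial Ehrhart functions were found in \cite{cls}.

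In \S\ref{sec:cones} we recall Brion's calculus of cones, in a form that reads the shape of $P$ from the poles of certain rational functions.

In \S\ref{sec:fourier} we show that a multiplier is a symmetry of the values of these functions at roots of unity.

In \S\ref{sec:large} we prove Theorem \ref{thm:A} by comparing poles. In \S\ref{sec:prime} we prove Theorem \ref{thm:B} by reducing the same functions modulo a prime.

In \S\ref{sec:bodies}, which is independent of \S\S\ref{sec:cones}--\ref{sec:prime}, we treat convex bodies. In \S\ref{sec:discuss} we discuss sharpness and what remains open.

\section{Generating functions of cones}\label{sec:cones}

\subsection{Notation}

Let $M$ be a lattice and $T=\operatorname{Hom}(M,\C^\times)$. The value of $z\in T$ at $x\in M$ is written $z^x$, and $T[n]$ is the group of $n$-torsion points. For a primitive $e\in M$, let $\pi_e\colon M\to M/\Z e$ be the projection. The torus of $M/\Z e$ is the irreducible hypersurface $T_e=\{z\in T\mid z^e=1\}$.

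Cones are rational and polyhedral, and $C^\vee=\{\xi\mid\pair{\xi}{x}\geq0\text{ for all }x\in C\}$. For a pointed cone or a polytope $C$, let $\sigma_C$ be the rational function given by $\sum_{x\in C\cap M}z^x$. We use two standard facts; see \cite{bp}.
\begin{itemize}
\item[(F1)] The maps $1_C\mapsto1_{C^\vee}$ and $1_C\mapsto\sigma_C$ extend linearly to the span of the indicator functions of all cones. The second map sends every cone containing a line to $0$.
\item[(F2)] (Brion \cite{brion}.) For a lattice polytope $P$ we have $\sigma_P=\sum_vz^v\sigma_{C_v}$, where $v$ runs over the vertices and $C_v$ is the cone spanned by $P-v$.
\end{itemize}

\subsection{Cone sums}

A \emph{cone sum} is a finite linear combination $S=\sum\alpha_i\sigma_{C_i}$ with pointed cones $C_i$. Its \emph{symbol} is $\widehat S=\sum\alpha_i1_{C_i^\vee}$, regarded as a function of a generic point $\xi$. The next lemma is a form of Brion's polarization trick.

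\begin{lemma}\label{lem:cone}
\begin{itemize}
\item[(1)] A cone sum and its symbol determine each other. We have $\widehat 1=1$, and the symbol of $S(z^{-1})$ is $\widehat S(-\xi)$. For primitive $e$, the symbol of $1/(1-z^e)$ is $[\pair{\xi}{e}>0]$.
\item[(2)] Let $\G$ be a finite list of nonzero vectors of $M$, and suppose that $\widehat S$ is constant on each chamber of the arrangement $\{g^\perp\}_{g\in\G}$. Then $S=A/B$, where $B=\prod_{g\in\G}(1-z^g)$ and $A$ is a Laurent polynomial with exponents in $\sum_{g\in\G}[0,g]$. If $\widehat S$ is integer-valued, then $A\in\Z[M]$.
\item[(3)] For primitive $e$, the function $\Res_eS=((1-z^e)S)|_{T_e}$ is a cone sum for $M/\Z e$. Its symbol at a generic $\xi\in e^\perp$ is the jump $\widehat S(\xi^+)-\widehat S(\xi^-)$, where $\xi^\pm$ are close to $\xi$ and $\pm\pair{\xi^\pm}{e}>0$. The polar set of $S$ is the union of those $T_e$ for which the jump is not identically zero.
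\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\sum\alpha_i1_{C_i^\vee}$ vanishes generically, it is a combination of indicator functions of lower-dimensional cones. Their duals contain lines, so $\sum\alpha_i\sigma_{C_i}=0$ by (F1). Subdividing the $C_i^\vee$ into unimodular cones, we can therefore rewrite any cone sum, without changing the symbol, in terms of the functions
\begin{equation}\label{eq:unimod}
\textstyle\prod_j(1-z^{g_j})^{-1},\qquad (g_j)\text{ a basis of }M.
\end{equation}
For these, the value at the point $z^x=\exp(-s\pair{\xi}{x})$ tends to the symbol at $\xi$ as $s\to+\infty$. Thus $S$ determines $\widehat S$. The three formulas follow from $\sigma_{\{0\}}=1$, $\sigma_C(z^{-1})=\sigma_{-C}(z)$ and $\sigma_{\R_{\geq0}e}=1/(1-z^e)$.

(2) By (1), $S=\sum_\tau\widehat S(\tau)\sigma_{\tau^\vee}$, summed over the closed chambers. Each $\tau^\vee$ is spanned by vectors in $\pm\G$. Triangulate it without new rays and use inclusion--exclusion. A simplicial cone spanned by vectors $\pm g$ contributes a fraction with denominator $\prod(1-z^{\pm g})$ and with numerator supported in $\sum[0,\pm g]$. Now use $1/(1-z^{-g})=-z^g/(1-z^g)$.

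(3) By (2), all poles are simple and lie on subtori $T_e$. The formula for the residue is linear in $S$ and is immediate for \eqref{eq:unimod}. The last assertion then follows from (1).
\end{proof}

In particular, for a full-dimensional pointed cone $C$,
\begin{equation}\label{eq:res}
\Res_e\sigma_C=
\begin{cases}
\pm\sigma_{\pi_eC}&\text{if $\pm e$ spans an extreme ray of $C$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Edges}

Let $P\subset\R^d$ be a rational $d$-polytope and $M=\Z^d$. For generic $\xi$, let $v(\xi)$ be the vertex minimizing $\xi$. The symbol of $\sum_v\alpha_v\sigma_{C_v}$ is $\alpha_{v(\xi)}$. In particular $\sum_v\sigma_{C_v}=1$.

For $e\in\E$, define a cone sum on $T_e$ by
\[
R_e=\sum_{[v,\,v+\ell e]\text{ an edge of }P,\ \ell>0}\ell\,\sigma_{\pi_eC_v}.
\]
A generic $\xi\in e^\perp$ is minimized on a face $[v,v+\ell e]$ with $\ell\geq0$, and $\widehat R_e(\xi)=\ell$. The symbol $\widehat R_e$ is constant on the chambers defined by $\pi_e(\E\setminus\{e\})$.

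\begin{lemma}\label{lem:shape}
If every $\widehat R_e$ is constant, then $P$ is a zonotope. If every $\widehat R_e$ is even, then $P$ is centrally symmetric.
\end{lemma}

\begin{proof}
The jump of $v(\xi)$ across $e^\perp$ is $-\widehat R_e(\xi)e$. These jumps determine $v(\xi)$ up to an additive constant, and hence determine $P$ up to translation. In the first case $\sum_e[0,\widehat R_e\,e]$ has the same jumps as $P$. In the second case $-P$ does.
\end{proof}

\section{Fourier transform of the constituents}\label{sec:fourier}

Suppose that $nP$ is a lattice polytope and that $u$ is a unit modulo $n$. For $\zeta\in T[n]$ put
\[
S_\zeta(z)=\sum_v\zeta^{unv}\,\sigma_{C_v}(z).
\]
Part (2) below rests on a degenerate case of Brion's formula; see \cite{pet} for a general treatment of such cases.

\begin{proposition}\label{prop:fourier}
Let $u$ be a multiplier modulo $n$ and $\zeta\in T[n]$.
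\begin{itemize}
\item[(1)] If $\zeta^g\neq1$ for all $g\in\E$, then $S_\zeta(\zeta)=S_\zeta(\zeta^u)$.
\item[(2)] Suppose that $e$ is the only element of $\E$ with $\zeta^e=1$, and that $\theta=\zeta^{nv}$ is the same for all vertices $v$. Then $R_e(\zeta)=R_e(\zeta^u)$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $y\mapsto ny-tnc$ is a bijection from $t(c+P)\cap\Z^d$ onto the set of lattice points of $ntP$ congruent to $-tnc$ modulo $n$. Summing over $c\in\frac1n\Z^d/\Z^d$, we get
\begin{align*}
\textstyle\sum_cf^c_u(t)\,\zeta^{-unc}&=\sigma_{ntP}(\zeta)&&(t>0,\ t\equiv u\bmod n),\\
\textstyle\sum_cf^c_1(t)\,\zeta^{-unc}&=\sigma_{ntP}(\zeta^u)&&(t>0,\ t\equiv1\bmod n).
\end{align*}
The left-hand sides are polynomials in $t$, and they agree at $t=1$. In case (1), (F2) shows that they are the constants $S_\zeta(\zeta)$ and $S_\zeta(\zeta^u)$.

In case (2), write
\[
\sigma_{ntP}(z)-\theta^t=\sum_v(z^{ntv}-\theta^t)\,\sigma_{C_v}(z).
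\]
Choose $\xi$ with $\pair{\xi}{e}=1$, put $z^x=\zeta^x\exp(s\pair{\xi}{x})$, and let $s\to0$. The right-hand side tends to $-nt\,\theta^t\sum_v\pair{\xi}{v}(\Res_e\sigma_{C_v})(\zeta)$. By \eqref{eq:res}, the terms cancel in pairs along the edges parallel to $e$, up to the edge lengths. This gives
\[
\sigma_{ntP}(\zeta)=\theta^t\bigl(1+ntR_e(\zeta)\bigr).
\]
The same formula applies to $\zeta^u$, with $\theta^u$ in place of $\theta$. So the two polynomials are $\theta^u(1+ntR_e(\zeta))$ and $\theta^u(1+ntR_e(\zeta^u))$. Set $t=1$.
\end{proof}

\section{Characterizing zonotopes by one denominator}\label{sec:large}

In this section $P$ is a rational $d$-polytope, $DP$ is a lattice polytope, and $n=Dq$ with $D,q\in\Z_{>0}$. We first turn Proposition \ref{prop:fourier} into identities of rational functions.

\begin{lemma}\label{lem:identity}
Let $u$ be a multiplier modulo $n$. Let $a,b$ be nonzero integers with
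\begin{equation}\label{eq:ab}
b\equiv ua\bmod q\qquad\text{and}\qquad q>(2|a|+|b|)\,\omega.
\end{equation}
Then $S(\eta z^a)=S(\eta^uz^b)$ as rational functions of $z$, in each of the following cases:
\begin{itemize}
\item[(1)] $\eta\in T[n]$, $S=S_\eta$ and $z\in T$;
\item[(2)] $\eta\in T_e[n]$ with $\eta^{nv}$ independent of the vertex $v$, $S=R_e$ and $z\in T_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S=A/B$ as in Lemma \ref{lem:cone}(2), with $\G=\E$ in case (1) and $\G=\pi_e(\E\setminus\{e\})$ in case (2). Choose linearly independent primitive facet normals $\nu_1,\dots,\nu_k$ of $P$. In case (1) take $k=d$. In case (2) take $k=d-1$ and use facets containing an edge parallel to $e$. The formula $\varphi(y)^x=\prod_iy_i^{\pair{\nu_i}{x}}$ defines a surjective homomorphism $\varphi$ from $(\C^\times)^k$ onto $T$ or $T_e$, respectively. Put $\zeta=\eta\varphi(y)^a$, $\zeta'=\eta^u\varphi(y)^b$ and
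\[
\Phi(y)=B(\zeta)\bigl(A(\zeta)B(\zeta')-A(\zeta')B(\zeta)\bigr).
\]
If all $y_i$ are $q$-th roots of unity, then $\zeta'=\zeta^u$. Also $\zeta^{nv}=\eta^{nv}$ for every vertex $v$, because $nv\in q\Z^d$. So $\Phi(y)=0$, either because $B(\zeta)=0$ or by Proposition \ref{prop:fourier}.

The exponents of $y_i$ in $\Phi$ lie in an interval of length at most $(2|a|+|b|)\omega<q$. Hence $\Phi$ vanishes identically. As $\varphi$ is surjective and $a,b\neq0$, neither $B(\zeta)$ nor $B(\zeta')$ vanishes identically, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:poles}
Under the hypotheses of Lemma \ref{lem:identity}, either $u\equiv\pm1\bmod n$ or $P$ is an almost integral zonotope.
\end{proposition}

\begin{proof}
Suppose that $P$ is not an almost integral zonotope, and put $\varpi=\exp(2\pi i/n)$. We claim that there is a pair $(S,\eta)$ as in Lemma \ref{lem:identity} and a primitive vector $g$ such that $\eta^g=\varpi$ and $S$ has a pole along $\{z^g=1\}$.

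If $P$ is not almost integral, it has an edge $[v,v+\ell g]$ with $g\in\E$ and $\ell\notin\Z$. Choose $\eta\in T[n]$ with $\eta^g=\varpi$. The coefficients of $S_\eta$ at the two ends of this edge have ratio $\varpi^{un\ell}\neq1$. So the symbol of $S_\eta$ jumps across $g^\perp$, and Lemma \ref{lem:cone}(3) gives the pole.

If $P$ is almost integral, then some $\widehat R_e$ is not constant, by Lemma \ref{lem:shape}. So $R_e$ has a pole along $\{z^g=1\}$ for some primitive $g\in\Z^d/\Z e$. Choose $\eta\in T_e[n]$ with $\eta^g=\varpi$. Since the vertices are congruent modulo $\Z^d$, the value $\eta^{nv}$ does not depend on $v$. This proves the claim.

Now compare, on the two sides of $S(\eta z^a)=S(\eta^uz^b)$, the polar components of the form $\{z^g=x\}$. We obtain
\[
\{x\in\C\mid x^a=\varpi^{-1}\}=\{x\in\C\mid x^b=\varpi^{-u}\}.
\]
Counting elements gives $b=\varepsilon a$ with $\varepsilon=\pm1$. Then $\varpi^{-u}=\varpi^{-\varepsilon}$, so $u\equiv\varepsilon\bmod n$.
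\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{thm:A}
Let $P\subset\R^d$ be a rational $d$-polytope, let $DP$ be a lattice polytope, and let $n=Dq$.
\begin{itemize}
\item[(1)] Let $q>3\omega$. Then $P$ satisfies \eqref{S} if and only if $L_{c+P}$ is symmetric for every $c\in\frac1n\Z^d$, if and only if $-1$ is a multiplier modulo $n$.
\item[(2)] Let $q>8\omega$. Then $P$ is an almost integral zonotope if and only if $L_{c+P}$ has the $\GCD$-property for every $c\in\frac1n\Z^d$.
\item[(3)] Let $q>9\omega^2$, and let $u\not\equiv\pm1$ be any unit modulo $n$. Then $P$ is an almost integral zonotope if and only if $u$ is a multiplier modulo $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition \eqref{S} implies symmetry for all $c\in\Q^d$ \cite[\S1.3]{hmy}, and almost integral zonotopes have the $\GCD$-property \cite[Theorem 2.3]{dvy}. Symmetry makes $-1$ a multiplier, and the $\GCD$-property makes every unit a multiplier. We prove the converses.

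(1) Apply Lemma \ref{lem:identity} with $u=-1$ and $(a,b)=(1,-1)$. Case (2) with $\eta=1$ shows that every $\widehat R_e$ is even. So $P$ is symmetric about a point $p$. Case (1) shows that every $\widehat S_\eta$ is even. Thus $\eta^{n(v(\xi)-v(-\xi))}=1$ for all $\eta\in T[n]$, which means $2(v(\xi)-p)=v(\xi)-v(-\xi)\in\Z^d$.

(2) Choose a unit modulo $q$ and a pair $(a,b)$ as follows:
\[
\begin{array}{c|c|c}
q&u\bmod q&(a,b)\\ \hline
\text{odd}&2&(1,2)\\
2\bmod4&2+q/2&(2,4)\\
0\bmod4&1+q/2&(2,2)
\end{array}
\]
Then \eqref{eq:ab} holds, and $u\not\equiv\pm1\bmod q$ since $q>8$. Lift $u$ to a unit modulo $n$ and apply Proposition \ref{prop:poles}.

(3) By the pigeonhole principle there is $(a,b)\neq(0,0)$ with $|a|,|b|\leq\sqrt q$ and $b\equiv ua\bmod q$. Both entries are nonzero because $u$ is a unit. As $3\sqrt q\,\omega<q$, Proposition \ref{prop:poles} applies.
\end{proof}

\section{Characterizing zonotopes by one good prime}\label{sec:prime}

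For a lattice polytope and a prime $q$, we now replace the bounds involving $\omega$ by an arithmetic condition.

Let $\m\subset\F_q[M]$ be the ideal generated by all $z^x-1$, and let $\mathcal O$ be the localization at $\m$. This is a regular local ring, so the $\m$-adic order extends to a valuation $\ord$ on its fraction field. We have $\ord(1-z^g)=1$ for $g\notin qM$. By Lemma \ref{lem:cone}(2), a cone sum with integer-valued symbol can be reduced modulo $q$. The reduction depends only on the symbol modulo $q$.

\begin{definition}
Consider a cone sum $S=\alpha_0+\sum\alpha_i\sigma_{C_i}$ with $\alpha_i\in\Q$ and full-dimensional $C_i$. Its \emph{directions} are the primitive generators, up to sign, of the extreme rays of the $C_i$. We call $S$ \emph{good} if $\widehat S$ is integer-valued and $\pair{\nu}{g}$ is zero or prime to $q$ for every direction $g$ and every primitive facet normal $\nu$ of every $C_i$.
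\end{definition}

\begin{lemma}\label{lem:good}
Any two directions of a good cone sum $S$ are linearly independent modulo $q$. For each direction $e$, the cone sum $\Res_eS$ is good and has no more directions than $S$.
\end{lemma}

\begin{proof}
Let $\pm e$ span an extreme ray of $C_i$. The normals of the facets of $C_i$ containing this ray span $e^\perp$. So for any other direction $g$, one such normal has $\pair{\nu}{e}=0$ and $\pair{\nu}{g}\not\equiv0\bmod q$. This gives independence. The facet normals of $\pi_eC_i$ are facet normals of $C_i$. Each of its primitive ray generators $\bar g$ divides $\pi_e(g)$ for some direction $g$, so $\pair{\nu}{\bar g}$ is zero or prime to $q$. Now use \eqref{eq:res} and Lemma \ref{lem:cone}(3).
\end{proof}

We need a fact about Bernoulli numbers modulo $q$. Put $\gamma(s)=\frac s2\coth\frac s2=1+\frac{s^2}{12}+\cdots$. Its coefficients in degrees at most $q-2$ are $q$-integral.

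\begin{lemma}\label{lem:bern}
Let $m\geq1$, $4m\leq q-2$ and $u^2\not\equiv1\bmod q$. Then $\Gamma(s)=\gamma(s)-\gamma(us)$ has a coefficient that is nonzero modulo $q$ in some degree $j$ with $m<j\leq4m$.
\end{lemma}

\begin{proof}
Suppose not, and work in $\F_q[s]/(s^{4m+1})$. The coefficient of $s^2$ in $\Gamma$ is $(1-u^2)/12\neq0$. So $\Gamma$ is represented by a polynomial $h$ of degree $k$ with $2\leq k\leq m$. We have the Riccati equation
\[
\gamma^2=\gamma-s\gamma'+s^2/4.
\]
Subtracting the corresponding equation for $\gamma(us)$ gives
\[
2h\gamma=p,\qquad\text{where }p=h^2+h-sh'+(1-u^2)s^2/4.
\]
The polynomial $p$ has degree $2k$. Multiplying the Riccati equation by $4h^2$, we get
\[
p^2=2hp-2s(hp'-h'p)+s^2h^2.
\]
The left side has degree $4k\leq4m$, and the right side has degree at most $3k$. They cannot agree modulo $s^{4m+1}$.
\end{proof}

\begin{proposition}\label{prop:modq}
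Let $q>7m$ be prime, let $u$ be a positive integer prime to $q$, and let $\kappa\in\F_q$. Let $S$ be a good cone sum with at most $m$ directions whose symbol is not constant modulo $q$. If
\[
E=S(z)-\kappa S(z^u)\quad\text{satisfies}\quad\ord E\geq4m,
\]
then $\kappa\neq0$ and $u\equiv\pm1\bmod q$.
\end{proposition}

\begin{proof}
We use induction on the rank of $M$. Let $\G$ be the set of directions. Each quotient $(1-z^{ug})/(1-z^g)$ is a unit of $\mathcal O$ and equals $u$ on $T_g$. Hence $E=H/\prod_{g\in\G}(1-z^g)$ with $H\in\mathcal O$. Fix $e\in\G$, multiply by $1-z^e$ and restrict to $T_e$. The order of $H$ does not decrease. By Lemma \ref{lem:good}, the remaining factors of the denominator still have order one. Therefore
\begin{equation}\label{eq:step}
\ord\bigl((\Res_eS)(z)-\kappa u^{-1}(\Res_eS)(z^u)\bigr)\geq\ord E+1.
\end{equation}
If the symbol of some $\Res_eS$ is not constant modulo $q$, the induction hypothesis finishes the proof.

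Otherwise each $\Res_eS$ reduces to a constant $\delta_e\in\F_q$. This is automatic in rank one. The $\delta_e$ are the jumps of $\widehat S$ modulo $q$, so they are not all zero. Then \eqref{eq:step} forces $\kappa=u\neq0$. The symbol of $S-\sum_e\delta_e/(1-z^e)$ has no jumps modulo $q$, so this function is constant modulo $q$. Consequently
\[
E=\text{const}+\sum_{e\in\G}\delta_e\,\Psi(z^e),\qquad\Psi(x)=\frac1{1-x}-\frac u{1-x^u}.
\]
Here $\Psi$ is regular at $x=1$, also modulo $q$, and $\Psi(\exp s)=\frac{1-u}2-\Gamma(s)/s$.

The substitution $z^x\mapsto\sum_{j<q}\pair{\xi}{x}^j/j!$ is a ring homomorphism from $\mathcal O$ to $\F_q[\xi]/(\xi)^q$ that maps $\m$ into $(\xi)$. Let $\Gamma_j$ be the coefficients of $\Gamma$. Since $\ord E\geq4m$, the terms of degree $j$ give
\[
\Gamma_{j+1}\sum_{e\in\G}\delta_e\pair{\xi}{e}^j=0\qquad(1\leq j<4m).
\]
For $m\leq j<q$ the sum is a nonzero polynomial. To see this, fix $e$ with $\delta_e\neq0$. For each of the at most $m-1$ other directions $g$, apply a directional derivative that kills $\pair{\xi}{g}$ but not $\pair{\xi}{e}$. What remains is a nonzero multiple of a power of $\pair{\xi}{e}$. Hence $\Gamma_j\equiv0$ for $m<j\leq4m$, and Lemma \ref{lem:bern} gives $u^2\equiv1$.
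\end{proof}

This leads to the second main theorem.

\begin{theorem}\label{thm:B}
Let $P\subset\R^d$ be a lattice $d$-polytope with $m$ edge directions, let $q>7m$ be a good prime, and let $u\not\equiv0,1\bmod q$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $P$ is centrally symmetric (if $u\equiv-1$), or $P$ is a zonotope (if $u\not\equiv-1$).
\item[(ii)] $\#((uc+P)\cap\Z^d)=\#((c+P)\cap\Z^d)$ for every $c\in\frac1q\Z^d$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from \cite{dvy} and \eqref{eq:count}. Assume (ii), with $u>0$. Since $q$ is a good prime, $\sum_v\sigma_{C_v}$ is a good cone sum with set of directions $\E$. The proof of Lemma \ref{lem:good} shows that each $R_e$ is good with fewer than $m$ directions, and that each factor of $B=\prod_{g\in\E\setminus\{e\}}(1-z^{\pi_eg})$ has order one. By Proposition \ref{prop:fourier}(2), $R_e(\zeta)=R_e(\zeta^u)$ for all $\zeta\in T_e[q]$ with $B(\zeta)\neq0$.

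We also use the following observation. If $\Phi\in\Z[M]$ vanishes at all $q$-torsion points, then its image in $\Z[M/qM]$ is zero. Since $z^{qx}-1=(z^x-1)^q$ modulo $q$, it follows that $\ord\Phi\geq q$.

Let $u\not\equiv-1$, and suppose that $P$ is not a zonotope. By Lemma \ref{lem:shape}, some $\widehat R_e$ is not constant. Subtract one of its values from $R_e$, and divide by the greatest common divisor of the resulting values of the symbol. We obtain a good cone sum $S=A/B$ whose symbol is not constant modulo $q$. The observation applies to $B(z)\bigl(A(z)B(z^u)-A(z^u)B(z)\bigr)$ and gives
\[
\ord\bigl(S(z)-S(z^u)\bigr)\geq q-3(m-1)\geq4m.
\]
This contradicts Proposition \ref{prop:modq}.

Let $u\equiv-1$, and suppose that $P$ is not centrally symmetric. Then $R_e(z)-R_e(z^{-1})\neq0$ for some $e$. Dividing by the greatest common divisor of the values of its symbol gives a good cone sum $S=A/B$ with fewer than $m$ directions. Its symbol is odd and nonzero modulo $q$, hence not constant modulo $q$. The observation applies to $AB$ and gives $\ord S\geq q-2(m-1)\geq4m$. This contradicts Proposition \ref{prop:modq} with $\kappa=0$.
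\end{proof}

\section{Characterizing convex bodies}\label{sec:bodies}

A \emph{convex body} is a compact convex set with nonempty interior. It \emph{multi-tiles} with a lattice $\Lambda$ if its $\Lambda$-translates cover almost every point equally often. By Fourier expansion, $S$ multi-tiles if and only if
\begin{equation}\label{eq:multi}
\int_S\exp(2\pi i\pair{\xi}{x})\,dx=0\qquad\text{for all nonzero }\xi\text{ in the dual lattice of }\Lambda.
\end{equation}
Equivalently, almost all translates of $S$ contain equally many lattice points. In that case every translate with no lattice point on its boundary contains exactly $\relvol(S)$ lattice points, where $\relvol$ is the volume normalized by $\Lambda$.

For a polytope $F\subset\R^d$, let $F^\circ$ be its relative interior and $\aff_0(F)$ the linear space parallel to $\aff(F)$. Put $\Lambda_F=\aff_0(F)\cap\Z^d$, and let $W_F$ be the real span of $\Lambda_F$.

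\begin{definition}
A \emph{slice} of $F$ is a set $F\cap(x+W_F)$ with $x\in F$. We call $F$ \emph{balanced} if every slice has dimension $\dim W_F$ and multi-tiles its affine hull with $\Lambda_F$.
\end{definition}

If $\aff_0(F)$ is rational, this just says that $F$ multi-tiles with $\Lambda_F$. If $\Lambda_F=0$, the condition is empty. We count a polytope among its own faces. Here is the third main theorem.

\begin{theorem}\label{thm:C}
For a convex body $K\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is a polytope all of whose faces are balanced.
\item[(ii)] For every $c\in\R^d$, the function $L_{c+K}$ is a quasi-polynomial with the $\GCD$-property.
\item[(iii)] For every $c\in\R^d$, the function $L_{c+K}$ is a quasi-polynomial.
\item[(iv)] The set of functions $\{L_{c+K}\mid c\in\R^d\}$ is countable.
\end{itemize}
\end{theorem}

We prepare three lemmas. Part (1) of the first is well known; see \cite[\S1]{grs}.

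\begin{lemma}\label{lem:tile}
Let $S$ be a convex body.
\begin{itemize}
\item[(1)] If $S$ multi-tiles, then $S$ is a polytope, and $tS$ multi-tiles for all $t\in\Z_{>0}$.
\item[(2)] If $tS$ multi-tiles for all large integers $t$, then $S$ multi-tiles.
\end{itemize}
\end{lemma}

\begin{proof}
(1) At almost every $x\in\partial S$, each translate $S+\lambda$ with $x$ on its boundary has a unique supporting half-space at $x$ \cite[\S2.2]{sch}. Magnifying at $x$, we see that the indicator functions of these half-spaces have an almost everywhere constant sum. So the half-space of $S$ is opposite to that of some $S+\lambda$. Then $x$ lies in every hyperplane separating $S$ from $S+\lambda$. Only finitely many $\lambda$ occur. Thus finitely many supporting hyperplanes cover almost all of $\partial S$, and hence all of it. The claim about $tS$ follows from \eqref{eq:multi}.

(2) By (1), $S$ is a polytope, say of dimension $r$. Its volume pushes forward under $\xi\neq0$ to a piecewise polynomial density. Integration by parts shows that, for $t\neq0$,
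\[
t^r\int_S\exp(2\pi it\pair{\xi}{x})\,dx=\sum_jp_j(t)\exp(2\pi it\theta_j)
\]
with polynomials $p_j$ and real numbers $\theta_j$. The right side satisfies a linear recurrence in $t\in\Z$ that can be run backwards. If it vanishes for all large $t$, it vanishes at $t=1$.
\end{proof}

Call $w\in W_F$ \emph{generic} if every facet of $F$ parallel to $w$ is parallel to all of $W_F$. Put
\[
F^w=\{x\in F\mid x+\varepsilon w\in F^\circ\text{ for all small }\varepsilon>0\}.
\]
This set is the union of the $G^\circ$ over those faces $G$ for which $w$ points strictly inward across every facet containing $G$. In particular it contains $F^\circ$. Such half-open polytopes were used for multi-tilings by Chan \cite{chan}.

\begin{lemma}\label{lem:half}
Let $F$ be balanced, $w\in W_F$ generic and $c\in\R^d$. Then either $L_{c+F^w}=0$, or $L_{c+F^w}(t)=\mu\,t^{\dim W_F}\,[\rho\text{ divides }t]$ for some $\mu,\rho\in\Z_{>0}$.
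\end{lemma}

\begin{proof}
Two rational points of $c+\aff(F)$ differ by an element of $W_F$. So at most one slice $S$ has a rational point in $c+\aff(S)$. If there is no such slice, or if it misses $F^\circ$, then $L_{c+F^w}=0$.

Otherwise $S^\circ=S\cap F^\circ$, and $w$ is parallel to no facet of $S$. The integers $t$ for which $t(c+\aff S)$ meets $\Z^d$ are the multiples of some $\rho\geq1$. For such $t$ and small $\varepsilon>0$, the set $t(c+F^w)$ has the same lattice points as $t(c+S)-\varepsilon w$. The latter has no lattice point on its relative boundary. By Lemma \ref{lem:tile}(1), it contains $\relvol(S)\,t^{\dim W_F}$ lattice points.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $F\subset\R^d$ be a polytope of any dimension, or a convex body. Suppose that only countably many functions $L_{c+F}$ occur as $c$ ranges over a comeager subset of $-\aff(F)$. Then $F$ is a balanced polytope.
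\end{lemma}

\begin{proof}
For a convex body put $W_F=\R^d$ and $\Lambda_F=\Z^d$. We may assume that $W_F\neq0$ and, after a translation, that $\aff(F)=W_F\oplus U$ for a linear space $U$. Let $Y\subset U$ be the projection of $F$. For $y\in Y$ put $S_y=\{x\in W_F\mid x+y\in F\}$. For $c=x-y$ with $x\in W_F$, we have
\[
L_{c+F}(t)=\#\bigl(t(x+S_y)\cap\Lambda_F\bigr).
\]
Let $O_t$ be the set of $c\in\aff(F)$ for which the relative boundary of $t(c+F)$ has no lattice point. It is open and dense, and $c\mapsto L_{c+F}(t)$ is locally constant on it.

Take any nonempty open subset $Y_0$ of the interior of $Y$. By Baire's theorem, there are open balls $X_1\subset W_F$ and $Y_1\subset Y_0$ such that one and the same function $L_{c+F}$ occurs on a dense subset of $X_1-Y_1$. Therefore, for each $t$, the number $L_{c+F}(t)$ is constant on $O_t\cap(X_1-Y_1)$.

Fix $y\in Y_1$. The relative boundary of $F$ meets the slice at $y$ only in the boundary of that slice. So $x-y\in O_t$ for almost all $x$. For large $t$, the ball $tX_1$ contains a fundamental domain of $\Lambda_F$, and hence $tS_y$ multi-tiles. By Lemma \ref{lem:tile}, $S_y$ is a polytope and multi-tiles. This settles the case of a convex body, where $U=0$.

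For a polytope $F$, we have found a dense set of $y\in Y$ for which $S_y$ satisfies \eqref{eq:multi} and $\relvol(S_y)\geq1$. The fibers of a projection of a polytope vary continuously, so both properties hold for every $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (i). By Lemma \ref{lem:half} and induction on the dimension, $L_{c+F^\circ}$ is an integer combination of functions $t^r[\rho\text{ divides }t]$ for every face $F$. Summing over $F$ gives (ii). Clearly (ii) implies (iii). There are only countably many integer-valued quasi-polynomials, so (iii) implies (iv).

Assume (iv). By Lemma \ref{lem:baire}, $K$ is a polytope. Suppose that it has an unbalanced face, and let $F$ be one of largest dimension. Put $V=\aff_0(F)$. Call a face $G$ \emph{horizontal} if $V\subset\aff_0(G)$. Let $\Omega$ be the set of $c\in-\aff(F)$ such that $c+\aff(G)$ has no rational point for any non-horizontal face $G$. Its complement in $-\aff(F)$ is a countable union of proper affine subspaces, so $\Omega$ is comeager.

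For each face $G$, consider the map $N_G\colon c\mapsto L_{c+G^\circ}$ on $\Omega$. It is zero unless $G$ is horizontal. For two such sequence-valued maps, write $N\approx N'$ if $N-N'$ has countable range. This equivalence relation is compatible with addition. Lemma \ref{lem:baire}, condition (iv) and Lemma \ref{lem:half} give, respectively,
\begin{equation}\label{eq:three}
N_F\not\approx0,\qquad\sum_GN_G\approx0,\qquad\sum_{G^\circ\subset H^w}N_G\approx0.
\end{equation}
The last relation holds for every balanced face $H$ and every generic $w\in W_H$.

Let $\pi\colon\R^d\to\R^d/V$ be the projection and $Q=\pi(K)$. Every horizontal face is the preimage in $K$ of a face of $Q$. If $G\subset H$ are horizontal, then the facets of $H$ containing $G$ correspond to the facets of $\pi H$ containing $\pi G$. Hence $G^\circ\subset H^w$ if and only if $(\pi G)^\circ\subset(\pi H)^{\pi w}$.

Call a face $G$ \emph{bad} if $\aff_0(G)=V$ and $N_G\approx N_F$. A bad face is unbalanced, by \eqref{eq:three} with $H=G$. Let $H$ be a face that properly contains a bad face $G$. Then $H$ is horizontal, and it is balanced by the choice of $F$. Moreover $W_H\not\subset V$. For otherwise $\Lambda_H=\Lambda_G$, the slices of $G$ would be slices of $H$, and $G$ would be balanced. So $H$ has a generic vector $w$ with $\pi w\neq0$.

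\emph{Step 1: the preimage of every vertex of $Q$ is bad.} This is true for the vertex $\pi F$. Let $H$ be the preimage of an edge of $Q$, let $G,G'$ be the preimages of its ends, and suppose that $G$ is bad. Applying \eqref{eq:three} to $w$ and to $-w$ gives $N_H+N_G\approx0$ and $N_H+N_{G'}\approx0$. Thus $N_{G'}\approx N_F\not\approx0$. In particular $G'$ is horizontal, and so it is bad. The graph of $Q$ is connected, which proves Step 1. It follows that $\pi$ is a bijection between the horizontal faces of $K$ and the faces of $Q$.

\emph{Step 2: $N_H\approx(-1)^{\dim\pi H}N_F$ for every horizontal face $H$.} For $\dim\pi H=0$ this is Step 1. Otherwise choose $w$ as above. Every line parallel to $\pi w$ meets $(\pi H)^{\pi w}$ in a half-open segment or not at all. So this set has combinatorial Euler characteristic zero, that is,
\[
\sum_{G\text{ horizontal},\ G^\circ\subset H^w}(-1)^{\dim\pi G}=0.
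\]
Together with the last relation in \eqref{eq:three}, this proves Step 2 by induction on $\dim\pi H$.

Finally, Euler's relation for $Q$ gives
\[
\sum_HN_H\approx\sum_{H\text{ horizontal}}(-1)^{\dim\pi H}N_F=N_F.
\]
This contradicts the first two relations in \eqref{eq:three}.
\end{proof}

\begin{corollary}\label{cor:rational}
For a $d$-polytope $K$ with rational facet normals, the conditions of Theorem \ref{thm:C} hold if and only if $K$ is a translate of a lattice zonotope. For $d\leq3$, every convex body satisfying them is a zonotope.
\end{corollary}

\begin{proof}
By \cite[Theorems 1.1 and 1.2]{grs}, a multi-tiling polytope is centrally symmetric with centrally symmetric facets, and a lattice polytope with these two properties multi-tiles with the integer lattice. A polytope whose $2$-faces are centrally symmetric is a zonotope \cite[\S3.5]{sch}. This proves the second assertion.

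If the facet normals are rational, then each face is its own only slice. So (i) makes every edge vector integral and every $2$-face centrally symmetric. Conversely, every face of a lattice zonotope is a translate of a lattice zonotope, and hence multi-tiles.
\end{proof}

\section{Discussions and further problems}\label{sec:discuss}

\subsection{Size of the denominator}

For $d\geq2$ let $P_N=\Delta_N\times[0,1]^{d-2}$. It has $m=d+1$ and $\omega=3N$, and it is not centrally symmetric. By Example \ref{ex:triangle}, $L_{c+P_N}$ has the $\GCD$-property for all $c\in\frac1N\Z^d$. Taking $q=N$, we see that the constants $3$ and $8$ in Theorem \ref{thm:A} cannot be lowered below $1/3$. Taking $N$ to be a large prime, we see that goodness cannot be dropped from Theorem \ref{thm:B}.

Theorem \ref{thm:B} also determines the order of the least denominator that is needed.

\begin{proposition}
There is an absolute constant $C$ with the following property. Let $P\subset[0,N]^d$ be a lattice $d$-polytope with $m$ edge directions and $r$ facets that is not a zonotope. Then the first two constituents of $L_{c+P}$ differ for some $c$ with odd prime denominator at most $C\,dmr\log(2dN)$. For fixed $d\geq2$, the order $\log N$ is optimal, already for $m=d+1$ and $r=2d-1$.
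\end{proposition}

\begin{proof}
Each nonzero $\pair{\nu}{e}$ divides a nonzero determinant of $d$ vectors from $\E$, so its absolute value is at most $d!N^d$. Hence the product of the primes that are not good or are at most $7m$ is at most $4^{7m}(d!N^d)^{mr}$. By Chebyshev's estimate, some other prime lies below the stated bound. Apply Theorem \ref{thm:B} with $u=2$.

For optimality take $N=\operatorname{lcm}(1,\dots,k)$, so that $\log N\sim k$. The polytope $P_N$ fits in $[0,N]^d$ after an integer translation, and it has the $\GCD$-property for all translations of denominator at most $k$.
\end{proof}

We have not found the best constant in Theorem \ref{thm:A}(2), and the following questions remain open.

\begin{problem}
Can $9\omega^2$ in Theorem \ref{thm:A}(3) be replaced by a constant multiple of $\omega$? Does Theorem \ref{thm:B} hold for every good prime $q\geq5$?
\end{problem}

\subsection{Irrational polytopes}

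The first assertion of Corollary \ref{cor:rational} needs rational normals, and the second needs $d\leq3$.

\begin{example}
Let $d\geq4$. For a positive definite symmetric matrix $A$, the Voronoi cell
\[
K_A=\{x\in\R^d\mid2\pair{x}{Az}\leq\pair{z}{Az}\text{ for all }z\in\Z^d\}
\]
tiles with $\Z^d$. Let $A_0$ be a Gram matrix of $D_4\oplus\Z^{d-4}$. Then $K_{A_0}$ is affinely a product of the $24$-cell and a cube. It has triangular faces, so it is not a zonotope. The cell depends continuously on $A$, and a polytope that is a limit of zonotopes is a zonotope \cite[\S3.5]{sch}. Thus $K_A$ is not a zonotope for $A$ near $A_0$.

Choose such an $A$ whose entries $A_{ij}$, $i\leq j$, are linearly independent over $\Q$. For $x,z\in\Z^d$, the equation $\pair{x}{Az}=0$ forces $x_iz_j+x_jz_i=0$ for all $i,j$, and so $x=0$ or $z=0$. Hence $\Lambda_F=0$ for every proper face $F$ of $K_A$, and all faces are balanced. By Theorem \ref{thm:C}, every real translate of this non-zonotope has an Ehrhart quasi-polynomial with the $\GCD$-property.
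\end{example}

Real translations are essential in Theorem \ref{thm:C}. Let $K$ be a translate of $K_{A_0}$ none of whose facet hyperplanes contains a rational point. Then $L_{c+K}(t)=t^d$ for all $c\in\Q^d$, but $K$ fails (i) by Corollary \ref{cor:rational}.

\begin{problem}
Suppose that $K$ is a convex body and that $L_{c+K}$ is a quasi-polynomial with the $\GCD$-property for every $c\in\Q^d$, with no condition on the periods. Must $K$ multi-tile with $\Z^d$?
\end{problem}

\end{document}
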